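\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Bases in planar uniform algebras]
{Schauder bases in algebras of analytic functions on arbitrary compact plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}
\begin{abstract}
We prove that the algebras $R(K)$ and $A(K)$ have Schauder bases for every
compact set $K\subset\C$. This extends Bochkarev's theorem on the disc algebra
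with no restriction on the geometry of $K$. The main tool is a family of
measures which are nearly extremal for continuous analytic capacity at all
places and scales and satisfy exact refinement equations.
\end{abstract}
\maketitle

\section*{Introduction}
Let $K\subset\C$ be compact. Write $A(K)$ for the algebra of functions
continuous on $K$ and analytic in its interior, and $R(K)$ for the uniform
closure of the rational functions with poles off $K$. For a closed disc both are
the disc algebra. Banach asked whether that space has a basis, and the answer
was found by Bochkarev \cite{Bo}.

\begin{theorem}\label{boch}
The disc algebra has a Schauder basis.
\end{theorem}

This article concerns the general form of Banach's question: \emph{do $R(K)$ and
$A(K)$ have bases for every $K$?} The following definition lets us treat both
algebras at once.

\begin{definition}
For an arbitrary subset $S\subset K$, the algebra $A(K,S)$ is the closure in
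$C(K)$ of the functions which are continuous on $\C$ and analytic in a
neighbourhood of $S$.
\end{definition}

By Runge's theorem $A(K,K)=R(K)$. If $S$ is open in $\C$, then $A(K,S)$ consists
of all $f\in C(K)$ analytic in $S$.

For the linear theory of these spaces see \cite{Pe77} and \cite{GK}. Theorem
\ref{boch} settles the question whenever the algebra can be shown to be
isomorphic to the disc algebra. This covers finitely connected smooth domains,
and Wojtaszczyk \cite{Wo} obtained further isomorphisms after proving that the
disc algebra is isomorphic to its own $c_0$-sum. Bourgain \cite{Bou} treated the
ball algebra, and Lusky \cite{Lu} gave a general criterion for a basis in terms
of \emph{commuting} finite rank approximations. On the disc and the ball such
approximations are supplied by rotations.

For general $K$, the strongest earlier result known to us is the bounded
approximation property. It follows from the linear form of Vitushkin's scheme
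\cite{Vi} and goes back to work of Eifler, Gamelin and Davie (see \cite{Pe77}).
By Szarek's example \cite{Sz}, this property does not imply the existence of a
basis. We know of no earlier construction of a basis even for a classical Swiss
cheese.

We answer the question in full: \emph{$A(K,S)$ has a Schauder basis for all $K$
and $S$} (Theorem~\ref{main}). In particular $R(K)$ always has a basis of
rational functions.

The difficulty is that Vitushkin's scheme chooses new extremal functions at each
scale, so that its operators do not commute. We need the functions of one scale
to be exact combinations of those of the next, with bounds that survive any
number of refinements. We start from the positive measures provided by Tolsa's
theorem \cite{To}, which were used in Vitushkin's scheme by Yang \cite{Ya}, and
redistribute their mass by a stopping time argument. The singularities are
separated by cutting factors, and the Cauchy solution of the resulting
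$\dbar$-equation is kept bounded by subtracting a term with admissible
singularities; for this technique see \cite{Vi} and
\cite[sections 1.1, 1.6]{HNO}.

There are three parts. In \S\ref{p1} we construct the measures
(Theorem~\ref{coherent}) and deduce a refinable system which reproduces two
Laurent coefficients (Theorem~\ref{system}). In \S\ref{p2} this system yields
commuting approximations on an enlarged space (Theorem~\ref{commuting}). In
\S\ref{p3} we apply Lusky's criterion, remove the added summands, and record two
consequences.

\section{Refinable systems of Cauchy transforms}\label{p1}

\subsection{Notation and localization}\label{s11}
We may assume that $K$ lies in the open square $(0,1)^2$. For $n\ge0$ put
\[
\Gamma=\Z+i\Z,\qquad \ell_n=2^{-n},\qquad \Gamma_n=\ell_n\Gamma .
\]
Let $\cD_n$ be the family of closed dyadic squares of side $\ell_n$; we call $n$
their \emph{level}. A square $Q$ has centre $z_Q$, side $\ell_Q$ and concentric
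dilates $tQ$. Closed discs are denoted by $\Delta(x,r)$. The norm of a function
is its supremum norm, and that of a measure is its total variation. The letters
$C,c$ denote positive absolute constants. \emph{All choices below are made
invariant under translations by $\Gamma$.}

Write $\sing g=\supp\dbar g$. Let $\cH_0$ be the space of continuous functions
$g$ on $\C$ which vanish at infinity and for which $\sing g$ is compact and
disjoint from $S+\Gamma$. Let $\cH$ be its uniform closure. If $g\in\cH$ and
$\sing g$ is compact, write
\[
g(z)=\frac{q(g)}z+\frac{\beta(g)}{z^2}+O(z^{-3}),\qquad [g]=(q(g),\beta(g)).
\]
We call $q(g)$ the \emph{charge} of $g$, and say that $g$ is \emph{balanced} if
$[g]=0$.

For a compactly supported Lipschitz function $\phi$ and a continuous $f$, put
\begin{equation}\label{T}
T_\phi f(z)=\phi(z)f(z)-\frac1\pi\int\frac{f(\zeta)\dbar\phi(\zeta)}{z-\zeta}
\,dA(\zeta).
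\end{equation}
This function is continuous, vanishes at infinity, and satisfies
$\dbar T_\phi f=\phi\dbar f$. Since $T_\phi1=0$,
\begin{equation}\label{Tnorm}
\|T_\phi f\|\le C\diam(\supp\phi)\,\Lip(\phi)\,\osc_{\supp\phi}f .
\end{equation}
Thus $T_\phi$ preserves $\cH_0$ and $\cH$.

The Cauchy transform $\hat\nu(z)=\int(z-\zeta)^{-1}d\nu(\zeta)$ is defined almost
everywhere, and we identify it with its continuous representative when there is
one. Let $\nu\ge0$ have compact support and $\hat\nu\in\cH$. Then
$T_\phi\hat\nu=\widehat{\phi\nu}$, and
\begin{equation}\label{growth}
\int\phi\,d\nu=-\frac1\pi\int\hat\nu\,\dbar\phi\,dA,\qquad\text{whence}\qquad
\nu(\Delta(x,r))\le Cr\|\hat\nu\| .
\end{equation}
Directly from the definition of $\hat\nu$, for any Lipschitz $\phi$,
\begin{equation}\label{comm}
|\widehat{\phi\nu}(z)-\phi(z)\hat\nu(z)|\le\Lip(\phi)\|\nu\| .
\end{equation}

The continuous analytic capacity $\alpha(E)$ of a compact set $E$ is the
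supremum of $|q(g)|$ over continuous $g$ with $\sing g\subset E$, $g(\infty)=0$
and $\|g\|\le1$. Restricting to Cauchy transforms of positive measures defines
$\alpha_+(E)$. Tolsa \cite{To} proved that
\[
\alpha(E)\le C\alpha_+(E),\qquad
\alpha(E_1\cup\dots\cup E_k)\le C\sum\alpha(E_i),
\]
with $C$ independent of $k$.

For each dyadic square $Q$ consider the positive measures $\sigma$ on $Q$ with
$\hat\sigma\in\cH_0$ and $\|\hat\sigma\|\le1$. Fix one of them, $\sigma_Q$, whose
mass $a_Q=\|\sigma_Q\|$ is at least half the supremum of their masses. Tolsa's
theorem, applied to the compact sets $Q_i\cap\sing g$, gives
\begin{equation}\label{tolsa}
|q(g)|\le C\|g\|\sum_i a_{Q_i}\qquad
\text{if } g\in\cH_0,\ \ \sing g\subset Q_1\cup\dots\cup Q_k .
\end{equation}

\subsection{One redistribution of mass}\label{s12}
We replace $\sigma_R$ by a combination of measures belonging to smaller squares.
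The factor $1/2$ in the next lemma will allow us to repeat this indefinitely.

\begin{lemma}\label{step}
Every dyadic square $R$ has a finite tiling $\cS(R)$ by strictly smaller dyadic
squares, and there are numbers $c_P=c_{R,P}\ge0$, $P\in\cS(R)$, with the
following properties.
\begin{itemize}
\item[(a)] $\sum c_Pa_P=a_R$ and $\sum c_P1_{\frac32P}\le\frac12$.
\item[(b)] If $\nu_P$ are any positive measures on the tiles $P$ with masses
$a_P$ and bounded Cauchy transforms, then
$\|\sum c_P\hat\nu_P\|\le C+\frac12\max\|\hat\nu_P\|$.
\item[(c)] If a dyadic square $Q\subset R$ lies in no tile, then
$\sum_{P\subset CQ}c_Pa_P\ge c\,a_Q$.
\end{itemize}
\end{lemma}

The proof takes up the rest of section~\ref{s12}. Let $R\in\cD_{n_0}$,
$\sigma=\sigma_R$ and $h=\hat\sigma$. We use a parameter $\lambda\ge10$, to be
fixed as an absolute constant. Until then, constants which depend on it are
written $C_\lambda$. Choose $N>n_0$ so that $h$ oscillates by at most $1/\lambda$
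on every square of side $2\ell_N$.

\subsubsection{Selection of the tiles}
Put $u_{n_0}=0$. For $n=n_0+1,\dots,N$ we select a family $\cS_n\subset\cD_n$ and
define a function $u_n$. A square $Q\in\cD_n$, $Q\subset R$, is \emph{free} if it
lies in no square selected earlier. A free square is \emph{light} if
\[
\sigma(\Delta(z_Q,2\lambda\ell_n))\le a_Q/\lambda .
\]
Let $u_n'$ be the maximum of $u_{n-1}$ and of the cones $\lambda-|z-z_Q|/\ell_n$
over all light $Q\in\cD_n$. A free square $Q$ is put in $\cS_n$ if at least one
of the following holds:
\begin{itemize}
\item[(s1)] $u_n'(z_Q)\ge\lambda$;
\item[(s2)] $Q$ touches a square selected at an earlier step;
\item[(s3)] $n=N$.
\end{itemize}
All light squares are selected, by (s1). For $P\in\cS_n$ put
\begin{gather*}
m_P=\sigma(\tfrac32P)+
\begin{cases}\lambda^{-4}\sigma(\Delta(z_P,2\lambda\ell_n))&\text{if $P$ is
light},\\0&\text{otherwise},\end{cases}\\
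k_P(z)=\frac{m_P\ell_n^{1/2}}{(\ell_n+|z-z_P|)^{3/2}},\qquad
w_n=\sum_{P\in\cS_n}k_P,\qquad u_n=u_n'+w_n .
\end{gather*}
Finally let $\cS(R)=\bigcup\cS_n$ and $u=u_N$.

Let $P\in\cS_n$. By (s2) and (s3), every square of level $n+1$ in $2P\cap R$ lies
in a tile. Thus
\begin{equation}\label{whitney}
2P\cap R\text{ is covered by tiles of level at most $n+1$ which touch }P .
\end{equation}
Hence the levels of touching tiles differ by at most one. If $\frac32P$ meets
$\frac32P'$, then $P$ touches $P'$; for unequal tiles apply \eqref{whitney} to
the larger one. So the squares $\frac32P$ have bounded overlap.

Among the tiles $P'$ touching $P$, including $P$ itself, choose one with the
largest $a_{P'}$ and call it $P^+$. Apply \eqref{Tnorm} and \eqref{tolsa} to
$T_\chi h$, where $\chi$ is a cutting factor equal to $1$ on $\frac32P$ and
supported in $2P$. We get
\begin{equation}\label{local}
\sigma(\tfrac32P)\le Ca_{P^+}\osc_{2P}h .
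\end{equation}

\subsubsection{Estimates of $u$}
The discs $\Delta(z_P,2\lambda\ell_n)$, $P\in\cS_n$, overlap at most $C\lambda^2$
times. For $\zeta$ in such a disc,
$\ell_n+|z-\zeta|\le C\lambda(\ell_n+|z-z_P|)$. The factor $\lambda^{-4}$ absorbs
both losses, so by \eqref{growth}
\[
\sum_{P\in\cS_n}\frac{m_P\ell_n^{1/4}}{(\ell_n+|z-z_P|)^{5/4}}
\le C\int\frac{\ell_n^{1/4}\,d\sigma(\zeta)}{(\ell_n+|z-\zeta|)^{5/4}}\le C .
\]
If all the centres $z_P$, $P\in\cS_n$, are at distance at least $d\ge0$ from $z$,
it follows that
\begin{equation}\label{wn}
w_n(z)+(\ell_n+d)|\nabla w_n(z)|\le C(1+d/\ell_n)^{-1/4}.
\end{equation}
By induction, $u_n$ and $u_n'$ have Lipschitz constants at most $C/\ell_n$.

We claim that, for an absolute constant $C_0$ and every $P\in\cS_n$,
\begin{equation}\label{u}
\begin{gathered}
u\le\lambda+C_0\ \text{ on }\C,\qquad
\Lip(u|_{\frac32P})\le C\lambda/\ell_n,\\
u\ge\lambda-C_0\ \text{ on }\tfrac32P\ \text{ if }n<N .
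\end{gathered}
\end{equation}

By \eqref{whitney}, the centres of tiles of level at least $n+2$ lie outside
$2P$. Hence \eqref{wn} gives
\[
\sum_{m\ge n}\bigl(w_m+\ell_n|\nabla w_m|\bigr)\le C\quad\text{on }\tfrac32P .
\]
The dyadic parent of $P$ is either $R$ or a free square which failed (s1).
Therefore $u_{n-1}\le\lambda+C$ on $\frac32P$. Since
$u_m\le\max(u_{m-1},\lambda)+w_m$, the upper bound holds on $R$. It extends to
$\C$ because $u$ is built by sums and maxima from nonincreasing functions of
distances to points of $R$, and the nearest point projection onto $R$ does not
increase those distances.

A cone of level $m\ge n+2$ can be positive somewhere on $\frac32P$ only if
$\lambda\ell_m\ge\ell_n/4$. Together with the last display this proves the
Lipschitz bound.

Let $n<N$. Following (s2) backwards through touching tiles of decreasing levels,
we reach a tile $P_0$ of some level $m\le n$ selected by (s1). All of $\frac32P$
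is within $C\ell_m$ of $z_{P_0}$, so $u\ge u_m'\ge\lambda-C$ there. This proves
\eqref{u}.

\subsubsection{The cutting factors}
Choose $\eta_P\ge0$ supported in $\frac54P$, with $\Lip(\eta_P)\le C/\ell_P$, so
that $\sum\eta_P=1$ on $R$ and $\sum\eta_P\le1$ everywhere. Taking the maxima
with the cones one at a time, write $u_n'-u_{n-1}$ as a sum of functions $v_P$
over the light $P\in\cS_n$. Then
\[
0\le v_P\le\lambda,\qquad \supp v_P\subset\Delta(z_P,\lambda\ell_P),\qquad
\Lip(v_P)\le C/\ell_P .
\]
For the other tiles let $v_P=0$. Thus $u=\sum(v_P+k_P)$. Put
\[
\lambda'=\lambda+C_0+1,\qquad
\theta_P=\frac{(\lambda'-u)\eta_P+v_P+k_P}{\lambda'},\qquad
t_P=\int\theta_P\,d\sigma .
\]
We have $\theta_P\ge(\eta_P+k_P)/\lambda'$. Also $\sum\theta_P\le1$ on $\C$, with
equality on $R$.

By \eqref{growth}, $\int k_P\,d\sigma\le Cm_P$. By the definition of light
squares, $\int v_P\,d\sigma\le a_P$ and $m_P\le\sigma(\frac32P)+a_P$. For the
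remaining term we use \eqref{local}. If $P$ has level less than $N$, then
$\lambda'-u\le C$ on $\frac32P$. If its level is $N$, then
$\osc_{2P}h\le1/\lambda$. In either case we obtain
\begin{equation}\label{t}
t_P\le Ca_{P^+}/\lambda,\qquad t_P\le C_\lambda m_P .
\end{equation}

Let $\omega_P(z)=(z-z_P)^{-1}$ for $|z-z_P|\ge\ell_P$, and $\omega_P(z)=0$
otherwise. The essential estimate is
\begin{equation}\label{key}
|\widehat{\theta_P\sigma}-t_P\omega_P|\le C_\lambda\theta_P .
\end{equation}
We check it term by term.

Let $\phi$ be $(\lambda'-u)\eta_P$ or, for a light tile, $v_P$. Then
$\Lip(\phi)\le C_\lambda/\ell_P$. Take a cutting factor $\chi$ equal to $1$ on
$\supp\phi$ and supported in $\frac32P$ or $\Delta(z_P,2\lambda\ell_P)$,
respectively. Applying \eqref{Tnorm} and \eqref{comm} to $\chi\sigma$ gives
\[
|\widehat{\phi\sigma}(z)|\le C\phi(z)+C_\lambda m_P/\ell_P .
\]
We use this when $|z-z_P|\le2\lambda\ell_P$. For the other $z$, comparison of the
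two kernels gives
\[
\Bigl|\widehat{\phi\sigma}(z)-\omega_P(z)\int\phi\,d\sigma\Bigr|
\le C_\lambda m_P\ell_P|z-z_P|^{-2}.
\]
In both regions the left side of the last inequality is at most
$C_\lambda(\phi+k_P)$.

Now consider $k_P$. After rescaling we may replace it by $k(z)=(1+|z|)^{-3/2}$,
with $z_P=0$ and $\ell_P=1$. Formula \eqref{T} for $\widehat{k\sigma}$ and the
identity in \eqref{growth} remain valid, by truncation at infinity. They show
that $|\widehat{k\sigma}(z)|\le C$ for $|z|<1$, and that for $|z|\ge1$
\[
\Bigl|\widehat{k\sigma}(z)-\frac1z\int k\,d\sigma\Bigr|
\le k(z)+\frac C{|z|}\int\frac{dA(\zeta)}{|\zeta|^{3/2}|z-\zeta|}\le Ck(z).
\]
This proves \eqref{key}. Summing over $P$, and using $\|h\|\le1$, we get
\begin{equation}\label{field}
\Bigl\|\sum t_P\omega_P\Bigr\|\le C_\lambda .
\end{equation}

\subsubsection{End of the proof}
We move the mass $t_P$ to the tile $P^+$. That is, we put
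\[
c_{P'}=a_{P'}^{-1}\sum_{P:\,P^+=P'}t_P .
\]
If $a_{P'}=0$, the sum vanishes by \eqref{t}, and we put $c_{P'}=0$. By \eqref{t},
$c_{P'}\le C/\lambda$. Hence (a) holds once $\lambda$ is a sufficiently large
absolute constant, which we now fix.

For $\nu_P$ as in (b) and $t_P\ne0$,
\[
\Bigl|\frac{t_P}{a_{P^+}}\hat\nu_{P^+}(z)-t_P\omega_P(z)\Bigr|
\le\frac{t_P}{a_{P^+}}\|\hat\nu_{P^+}\|\,1_{\frac32P^+}(z)
+\frac{Ct_P\ell_P}{(\ell_P+|z-z_P|)^2}.
\]
The last term is at most $Ck_P(z)$, and $\sum k_P\le u\le C$. So (b) follows from
(a) and \eqref{field}.

For $Q=R$, (c) follows from (a). Any other $Q$ in (c) was free and not selected,
hence not light. Consider the tiles $P$ for which $\frac54P$ meets
$\Delta(z_Q,2\lambda\ell_Q)$. The sum of their $t_P$ is at least
$a_Q/(\lambda\lambda')$. If such a tile is larger than $Q$, then $z_Q\notin2P$ by
\eqref{whitney}, and so $\frac38\ell_P\le2\lambda\ell_Q$. Therefore all the
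corresponding $P^+$ lie in $CQ$. This proves (c). \qed

\subsection{A coherent family of measures}\label{s13}

\begin{theorem}\label{coherent}
There are positive measures $\mu_R$ on the dyadic squares $R$ such that
\[
\hat\mu_R\in\cH,\qquad\|\hat\mu_R\|\le C,\qquad\|\mu_R\|=a_R,\qquad
\mu_R=\sum_{P\in\cS(R)}c_{R,P}\,\mu_P .
\]
\end{theorem}

\begin{proof}
Put $\mu_R^0=\sigma_R$ and $\mu_R^{k+1}=\sum c_{R,P}\mu_P^k$. These measures have
mass $a_R$, their transforms lie in $\cH_0$, and Lemma~\ref{step}(b) bounds the
transforms uniformly in $R$ and $k$.

For $l\ge k$, the measures $\mu_R^k$ and $\mu_R^l$ are sums of pieces with equal
masses on the same squares of side at most $2^{-k}\ell_R$. Thus $\mu_R^k$
converges weakly to a measure $\mu_R$, and $\hat\mu_R^k$ converges uniformly off
$\frac32R$. Consider the finite number
\[
\varepsilon=\sup_R\ \limsup_{k,l\to\infty}\|\hat\mu_R^k-\hat\mu_R^l\| .
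\]
Each $\cS(R)$ is finite, so the convergence off $\frac32P$ and
Lemma~\ref{step}(a) give $\varepsilon\le\varepsilon/2$. Hence the transforms
converge uniformly on $\C$, and all the assertions pass to the limit.
\end{proof}

\subsection{Atoms}\label{s14}
For $j\in\Gamma_n$ let $\phi_{n,j}$ be the continuous function which is bilinear
on each square of $\cD_n$, equals $1$ at $j$, and vanishes at the other points of
$\Gamma_n$. Its support $\square_{n,j}$ is the union of four squares of $\cD_n$.
We have
\begin{equation}\label{hats}
\sum_j\phi_{n,j}=1,\qquad
\phi_{n,j}=\sum_{i\in\Gamma_m}\phi_{n,j}(i)\phi_{m,i}\quad(m\ge n),
\end{equation}
and $\square_{m,i}\subset\square_{n,j}$ whenever $\phi_{n,j}(i)\ne0$.

Call the squares of $\cD_0$ \emph{tops}, and recursively call the tiles of any
top tops. For a top $R$ with $\ell_R\ge\ell_n$ put
\[
\nu_{n,j,R}=\sum_{P\in\cS(R),\ \ell_P<\ell_n}\phi_{n,j}(z_P)\,c_P\,\mu_P .
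\]
The nonzero members of this indexed family are the \emph{atoms of level $n$}. An
atom $\nu_{n,j,R}$ is supported in $\square_{n,j}$, and $R$ is the smallest top
containing one of the four squares of $\square_{n,j}$. So there are at most four
atoms for each $j$.

The transforms of atoms are uniformly bounded. Indeed, with $\phi=\phi_{n,j}$,
\[
\phi\mu_R-\nu_{n,j,R}=\sum_{\ell_P\ge\ell_n}c_P\,\phi\mu_P
+\sum_{\ell_P<\ell_n,\ P\subset\square_{n,j}}c_P(\phi-\phi(z_P))\mu_P .
\]
The first sum has at most four nonzero terms. Estimate \eqref{Tnorm} applies to
them and to $\phi\mu_R$. By \eqref{comm}, the transform of
$(\phi-\phi(z_P))\mu_P$ is at most
\[
|\phi(z)-\phi(z_P)|\,|\hat\mu_P(z)|+Ca_P/\ell_n
\le C1_{\frac32P}(z)+Ca_P/\ell_n .
\]
It remains to use Lemma~\ref{step}(a) and the bound
$\sum_{P\subset\square_{n,j}}c_Pa_P\le\mu_R(\square_{n,j})\le C\ell_n$. In
particular, atoms of level $n$ have mass at most $C\ell_n$.

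By \eqref{hats} and Theorem~\ref{coherent},
\begin{equation}\label{refine}
\nu_{n,j,R}=\sum_i\phi_{n,j}(i)\,\nu_{n+1,i,R}
+\sum_{P\in\cS(R)\cap\cD_{n+1}}\phi_{n,j}(z_P)\,c_P\sum_i\nu_{n+1,i,P}.
\end{equation}
Regard these coefficients as a matrix with columns of level $n$ and rows of level
$n+1$. Its entries are nonnegative and its row sums are at most $1$. For a row
belonging to a new top $P$ the sum is at most $c_P\le1/2$.

Thus products of consecutive matrices are contractions in $\ell_\infty$. For
fixed $n$, the tops of side at least $\ell_n$ have no atoms at sufficiently high
levels, because there are finitely many of them modulo $\Gamma$ and their tilings
are finite. The product from level $n$ to such a level has norm at most $1/2$.
Repeating this, we see that \emph{the product from level $n$ to level $k$ tends
to zero in norm as $k\to\infty$.}

We need two more properties of atoms.
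\begin{itemize}
\item[(A)] Each atom of level at most $m$, and each $\mu_R$ with $R$ a top of
level at most $m$, is a combination of atoms of level $m$ with coefficients in
$[0,1]$.
\item[(B)] There is an absolute constant $\rho\ge10$ such that for each
$Q\in\cD_m$ with $a_Q>0$ some atom of level $m$ is supported in
$\Delta(z_Q,\rho\ell_m)$ and has mass at least $c\,a_Q$.
\end{itemize}
Property (A) follows from the row sums. For (B), let $R$ be the smallest top
containing $Q$. Lemma~\ref{step}(c) gives $\mu_R(CQ)\ge c\,a_Q$. Now apply (A),
noting that only boundedly many atoms of level $m$ meet $CQ$.

\subsection{Dipoles}\label{s15}
Atoms will reproduce charges. For the second Laurent coefficient we use pairs of
opposite charges, as in \cite{Vi} and \cite{Pa}. Pairs from many scales must be
added, and we damp them by a discrete form of Jones's exponential factor
\cite{Jo}. Write $b_\nu$ for the barycentre of an atom $\nu$.

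A \emph{move} at $(m,i)$, $i\in\Gamma_m$, consists of a vertex
$i'\in\Gamma_{m+1}$ with $|i'-i|\le\ell_m$, a number $r\in[0,1]$, and a measure
$d$. Either $d=0$, or
\[
d=\omega t\Bigl(\frac{\nu}{\|\nu\|}-\frac{\nu'}{\|\nu'\|}\Bigr),\qquad
t=\min(\|\nu\|,r\|\nu'\|).
\]
Here $\nu,\nu'$ are atoms of level $m$ supported in $\Delta(i,31\rho\ell_m)$, and
$\supp\nu$ misses $\Delta(i,3\ell_m)$. The unimodular number $\omega$ is chosen
so that $\beta(\hat d)=t|b_\nu-b_{\nu'}|$.

A \emph{chain} from $(n,j)$ is a sequence of moves $(i_{m+1},r_m,d_m)$ at
$(m,i_m)$, $m\ge n$, with $i_n=j$. Put $p_m=\prod_{n\le k<m}(1-r_k)$, so that
\begin{equation}\label{damp}
\sum_m p_mr_m\le1 .
\end{equation}
The \emph{value} of the chain is $\sum p_m\beta(\hat d_m)$. Let $s(n,j)$ be the
supremum of the values. Then $0\le s(n,j)\le C\ell_n^2$, and
\[
s(n,j)=\max\bigl\{\beta(\hat d)+(1-r)s(n+1,j')\bigr\}
\]
over the moves $(j',r,d)$ at $(n,j)$. The maximum is attained, since it is taken
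over finitely many continuous functions of $r$. Fix a maximizing move at each
$(n,j)$, and define the \emph{dipole}
\begin{equation}\label{dipole}
\delta_{n,j}=\begin{cases}d&\text{if }s(n+1,j')\le\frac12s(n,j),\\
d+(1-r)\delta_{n+1,j'}&\text{otherwise.}\end{cases}
\end{equation}
The recursion ends because $s(m,\cdot)\le C4^{-m}$. Thus
$\delta_{n,j}=\sum_{m=n}^{l}p_md_m$ for some $l$. The part of the value that is
discarded is at most $\frac12p_ls(l,i_l)\le\frac12s(n,j)$. Hence
\begin{equation}\label{strength}
q(\hat\delta_{n,j})=0,\qquad\beta(\hat\delta_{n,j})\ge\tfrac12s(n,j).
\end{equation}

The dipole is supported in $\Delta(j,C\ell_n)$. We show that
$\|\hat\delta_{n,j}\|\le C$. Let $\nu_m,\nu_m',t_m$ belong to the nonzero $d_m$.
The coefficient of $\nu_m'$ has modulus at most $p_mr_m$, so these terms are
controlled by \eqref{damp}. Since $|i_m-i_l|\le2\ell_m$,
\begin{equation}\label{annuli}
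\supp\nu_m\subset\{\zeta:\ \ell_m\le|\zeta-i_l|\le32\rho\ell_m\}.
\end{equation}
For a given $z$ we therefore have $\dist(z,\supp\nu_m)\ge\ell_m/2$ for all but
boundedly many $m$. Each exceptional term is bounded. Each other term contributes
at most $2p_mt_m/\ell_m\le Cp_mr_m$, and \eqref{damp} applies again.

\subsection{Reproducing two coefficients}\label{s16}
Let $\cH_{n,j}$ be the uniform closure of
$\{g\in\cH_0:\ \sing g\subset\square_{n,j}\}$. Give the space
\[
G_{n,j}=\{[g]:\ g\in\cH_{n,j}\}\subset\C^2
\]
the quotient norm. Let $(h_v)_{v\in I_n}$ be the indexed family of Cauchy
transforms of all atoms and dipoles of level $n$. At most five of them are
attached to each vertex $j$. They lie in $\cH$, have norm at most $C$, and are
analytic off $\Delta(j,C\ell_n)$.

\begin{theorem}\label{system}
{\rm I.} There are matrices $M_{k,n}:\ell_\infty(I_n)\to\ell_\infty(I_k)$,
$k\ge n$, with finitely supported columns, such that $M_{n,n}=I$,
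$M_{l,k}M_{k,n}=M_{l,n}$, and
\[
h_v=\sum_{w\in I_k}M_{k,n}(w,v)h_w,\qquad\|M_{k,n}\|\le C,\qquad
\lim_{k\to\infty}\|M_{k,n}\|=0 .
\]

{\rm II.} For $x\in G_{n,j}$ there is a combination $E_{n,j}x$ of two fixed
functions $h_v$, $v\in I_n$, attached within $C\ell_n$ of $j$, such that
$[E_{n,j}x]=x$. Its coefficients are linear in $x$ and bounded by $C\|x\|$.
\end{theorem}

\begin{proof}
I. Define $M_{n+1,n}$ by \eqref{refine} and \eqref{dipole}, refining the two
atoms of $d$ by \eqref{refine}, and take products. The columns of atoms were
treated in section~\ref{s14}.

Consider the column of $\delta_{n,j}$ in $M_{k,n}$. Its entries at dipoles are at
most $1$. At an atom, the $\nu_m'$ contribute at most $1$ in total, by
\eqref{damp}. Each $\nu_m$ contributes at most $1$, and by positivity it
contributes only to atoms supported in $\supp\nu_m$. By \eqref{annuli}, all
entries of the column are bounded. They vanish at vertices farther than $C\ell_n$
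from $j$, so the absolute row sums of $M_{k,n}$ are bounded.

Finally, all dipoles of level $n$ have turned into combinations of atoms by some
finite level. The decay therefore follows from section~\ref{s14}.

II. By continuity it suffices to bound the coefficients for $x=[g]$, where
$g\in\cH_0$, $\sing g\subset\square_{n,j}$ and $\|g\|\le1$. If $\chi=1$ near
$\sing g$ and $z_0\in\C$, then
\begin{equation}\label{moment}
\beta(g)-z_0q(g)=q(T_{(\zeta-z_0)\chi}\,g).
\end{equation}
If $a_Q=0$ for the four squares of $\square_{n,j}$, then \eqref{tolsa} and
\eqref{moment} give $G_{n,j}=0$. Otherwise apply (B) to the square with the
largest $a_Q$. We get an atom $\nu$ of level $n$, supported in
$\Delta(j,2\rho\ell_n)$, whose mass $\gamma$ satisfies $|q(g)|\le C\gamma$ for all
our $g$.

Let $l$ be the first level at which every disc of radius $10\rho\ell_l$ has
$\nu$-measure at most $\gamma/2$. It exists by \eqref{growth}, and $l>n$. Some
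disc of radius $20\rho\ell_l$ has measure greater than $\gamma/2$. Hence there is
$z_0\in\supp\nu$ with $\nu(\Delta(z_0,\ell_l))\ge c\gamma$. By (A), for
$n\le m\le l$ there is an atom $\nu_m'$ of level $m$ supported in
$\Delta(z_0,4\ell_m)$, with mass at least $c\gamma$.

Let $\nu_m$ be a heaviest atom of level $m$ supported in
$\{2\rho\ell_m\le|\zeta-z_0|\le30\rho\ell_m\}$, and put
$\gamma_m=\min(\gamma,\|\nu_m\|)$. If there is no such atom put $\gamma_m=0$. Let
\[
\Omega_m=\{5\rho\ell_m\le|\zeta-z_0|\le20\rho\ell_m\}.
\]
By (A), (B) and \eqref{tolsa},
\begin{equation}\label{ann}
\nu(\Omega_m)\le C\gamma_m,\qquad |q(g')|\le C\gamma_m\|g'\|\quad
(g'\in\cH_0,\ \sing g'\subset\Omega_m\cap\square_{n,j}).
\end{equation}
The annuli $\Omega_n,\dots,\Omega_l$ carry at least half of the mass of $\nu$. So
$\sum_{m=n}^l\gamma_m\ge c_1\gamma$ for an absolute $c_1\in(0,1]$. Let $l'$ be the
first level with $\sum_{m=n}^{l'}\gamma_m\ge c_1\gamma$, and put
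\[
\kappa=\sum_{m=n}^{l'}\ell_m\gamma_m\ \ge\ c_1\gamma\,\ell_{l'} .
\]

Take radial cutting factors $\chi_m$ equal to $1$ on $\Delta(z_0,10\rho\ell_m)$
and supported in $\Delta(z_0,20\rho\ell_m)$. In \eqref{moment} use
\[
\chi=\chi_n=\sum_{m=n}^{l'}(\chi_m-\chi_{m+1})+\chi_{l'+1}.
\]
By \eqref{Tnorm} and \eqref{ann}, the $m$-th term contributes at most
$C\ell_m\gamma_m$. The last term contributes at most $C\ell_{l'}\gamma$. Hence
$|\beta(g)-z_0q(g)|\le C\kappa$. The same decomposition gives
$\gamma|b_\nu-z_0|\le\int|\zeta-z_0|\,d\nu\le C\kappa$. Therefore
\begin{equation}\label{upper}
|\beta(g)-b_\nu q(g)|\le C\kappa .
\end{equation}

Now form a chain in which $i_m$ is a point of $\Gamma_m$ nearest to $z_0$. For
$m\le l'$ take $r_m=\gamma_m/(2\gamma)$ and the atoms $\nu_m,\nu_m'$. Take $d_m=0$
if $\gamma_m=0$ or $m>l'$. For $m\le l'$ we have
$\beta(\hat d_m)\ge c\,\ell_m\gamma_m$, and $p_m\ge1/2$ by the choice of $l'$. By
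\eqref{strength}, the dipole $\delta=\delta_{n,i_n}$ satisfies
$\beta(\hat\delta)\ge c\kappa>0$. Neither $\nu$ nor $\delta$ depends on $g$, and
by \eqref{upper} we may put
\[
E_{n,j}[g]=\frac{q(g)}\gamma\,\hat\nu+
\frac{\beta(g)-b_\nu q(g)}{\beta(\hat\delta)}\,\hat\delta .\qedhere
\]
\end{proof}

\section{Commuting approximations}\label{p2}
Theorem~\ref{system} gives nested spaces of approximants, and \eqref{hats} gives
nested spaces of coefficient functionals. They need not be in duality. We correct
this by adding two copies of $c_0$.

\subsection{Periodic functions}\label{s21}
Let $X$ be the Banach space of continuous $\Gamma$-periodic functions $f$ with
mean zero and $f|_K\in A(K,S)$. Each $f\in X$ is a uniform limit of continuous
periodic functions analytic near $S+\Gamma$. To see this, glue an approximant to
$f$ by a cutting factor equal to $1$ near $K$ and supported close to $K$. Thus
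$T_{\phi_{n,j}}$ maps both $X$ and $\cH$ into $\cH_{n,j}$.

Suppose $g_j\in\cH$ and $\sing g_j\subset\Delta(j,C\ell_n)$ for $j\in\Gamma_n$. By
the maximum principle,
\begin{equation}\label{decay}
|g_j(z)|\le C\|g_j\|\,(1+|z-j|/\ell_n)^{-1},
\end{equation}
and the exponent improves to $-3$ if $g_j$ is balanced. Consequently
\begin{equation}\label{sum}
\sum_j|g_j(z)|\le C\sup_j\|g_j\|\qquad\text{if all $g_j$ are balanced.}
\end{equation}

Suppose the family $(g_j)$ is periodic, meaning that $g_{j+\tau}(z)=g_j(z-\tau)$
for $\tau\in\Gamma$, and that its charges add up to zero over a period. By Fourier
series, the equation $\dbar f=\sum\dbar g_j$ has a unique periodic distributional
solution with mean zero. On any bounded open set this solution differs from a
finite sum of the $g_j$ by an analytic function, so it belongs to $X$. We call it
the \emph{periodic sum} of the family. For balanced $g_j$ it is the ordinary sum
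minus its mean, and \eqref{sum} bounds its norm.

\subsection{Analysis and synthesis}\label{s22}
Let $F_n$ be the space of periodic $b\in\ell_\infty(I_n)$ for which the charges of
$b_vh_v$ add up to zero over a period. Let $G_n$ be the space of periodic families
$x_j\in G_{n,j}$ with zero total charge over a period, normed by $\sup\|x_j\|$.
Translations act on $[g]$ through their action on $g$. Both spaces are finite
dimensional. Define
\begin{itemize}
\item $A_n:X\to G_n$ by $(A_nf)_j=[T_{\phi_{n,j}}f]$;
\item $U_n:G_n\to F_n$ by adding the coefficient vectors of all $E_{n,j}x_j$;
\item $B_n:F_n\to X$ by taking the periodic sum of the $b_vh_v$.
\end{itemize}
The total charge of $A_nf$ is zero because $\dbar f$ has mean zero on
$\C/\Gamma$. Put $V_n=B_nU_nA_n$. For $k\le n$ define $\Lambda_{k,n}:G_n\to G_k$ by
\[
(\Lambda_{k,n}x)_j=\sum_{i\in\Gamma_n}\phi_{k,j}(i)\,x_i .
\]
By \eqref{hats} and Theorem~\ref{system},
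\begin{equation}\label{nested}
\Lambda_{k,n}A_n=A_k\quad(k\le n),\qquad B_kM_{k,n}=B_n\quad(k\ge n).
\end{equation}
No uniform bound is claimed for $B_n$ or $\Lambda_{k,n}$.

\begin{lemma}\label{vit}
The operators $A_n$, $U_n$, $V_n$, $A_nB_n$, $(I-V_n)B_n$ and
\[
W_n=B_nU_n-B_{n-1}U_{n-1}\Lambda_{n-1,n}\qquad(n\ge1)
\]
are uniformly bounded, and $V_n-V_{n-1}=W_nA_n$. For $f\in X$ we have
$\|A_nf\|\to0$ and $V_nf\to f$.
\end{lemma}

\begin{proof}
The bound for $U_n$ follows from Theorem~\ref{system}. Put
$f_j=T_{\phi_{n,j}}f$. Then $f-V_nf$ is the periodic sum of the balanced functions
$f_j-E_{n,j}[f_j]$. Hence
\[
\|A_nf\|+\|f-V_nf\|\le C\sup_j\|f_j\| .
\]
By \eqref{Tnorm}, the right side is at most $C\|f\|$ and tends to zero as
$n\to\infty$. If $f=B_nb$, then $f_j=\sum b_vT_{\phi_{n,j}}h_v$ has boundedly many
nonzero terms, so the right side is at most $C\|b\|$.

Finally, $W_nx$ is the periodic sum of the balanced functions
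\[
E_{n,i}x_i-\sum_j\phi_{n-1,j}(i)E_{n-1,j}x_i,\qquad i\in\Gamma_n .
\]
Their norms are at most $C\|x\|$, because $G_{n,i}\subset G_{n-1,j}$ contractively
when $\phi_{n-1,j}(i)\ne0$. The identity for $V_n-V_{n-1}$ follows from
\eqref{nested}.
\end{proof}

\subsection{Balanced data}\label{s23}
Fix a large absolute constant $C_1\ge4$. Let $N_n$ be the space of periodic
families
\[
\eta_{Q,i}\in G_{n,i}\qquad(Q\in\cD_n,\ i\in\Gamma_n)
\]
such that $\eta_{Q,i}=0$ when $\dist(i,Q)>C_1\ell_n$, and $\sum_i\eta_{Q,i}=0$ in
$\C^2$ for each $Q$. Its norm is $\sup\|\eta_{Q,i}\|$. Define $D_n:N_n\to G_n$ and,
for $k\le n$, $L_{k,n}:N_n\to N_k$ by
\[
(D_n\eta)_i=\sum_Q\eta_{Q,i},\qquad
(L_{k,n}\eta)_{Q,j}=\sum_{P\in\cD_n,\ P\subset Q}\ \sum_i\phi_{k,j}(i)\,\eta_{P,i}.
\]
The support condition is preserved, since $C_1\ell_n+2\ell_k\le C_1\ell_k$ for
$k<n$. By \eqref{hats},
\begin{equation}\label{L}
L_{n,n}=I,\qquad L_{k,m}L_{m,n}=L_{k,n},\qquad D_kL_{k,n}=\Lambda_{k,n}D_n .
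\end{equation}

\begin{lemma}\label{data}
The operators $D_n$, $B_nU_nD_n$ and $L_{k,n}$ are uniformly bounded. There are
uniformly bounded operators $H_n:G_n\to N_n$ with
\begin{equation}\label{H}
D_nH_n=I-A_nB_nU_n .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $D_n$ is clear. The function $B_nU_nD_n\eta$ is the periodic sum,
over $Q$, of the balanced functions $\sum_iE_{n,i}\eta_{Q,i}$, so \eqref{sum}
applies.

Let $\|\eta\|\le1$. Choose $g_{P,i}\in\cH_{n,i}$ with $[g_{P,i}]=\eta_{P,i}$ and
$\|g_{P,i}\|\le2\|\eta_{P,i}\|$. Then $(L_{k,n}\eta)_{Q,j}=[g]$, where
$g=\sum_{P\subset Q}\sum_i\phi_{k,j}(i)g_{P,i}\in\cH_{k,j}$. Write
\[
g=\sum_{P\subset Q}\phi_{k,j}(z_P)\sum_ig_{P,i}
+\sum_{P\subset Q}\sum_i\bigl(\phi_{k,j}(i)-\phi_{k,j}(z_P)\bigr)g_{P,i}.
\]
The first part is bounded by \eqref{sum}. By \eqref{decay}, the second is at most
\[
C\,\frac{\ell_n}{\ell_k}\sum_{P\subset Q}(1+|z-z_P|/\ell_n)^{-1}\le C .
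\]

To define $H_n$, let $j$ be the lower left corner of $Q\in\cD_n$ and put
\[
(H_nx)_{Q,i}=1_{\{i=j\}}\,x_j-[T_{\phi_{n,i}}E_{n,j}x_j].
\]
The sum over $i$ is $x_j-[E_{n,j}x_j]=0$. The entries are bounded by $C\|x\|$, and
the support condition holds if $C_1$ is large enough. Summing over $Q$ gives
\eqref{H}.
\end{proof}

\subsection{The enlarged space}\label{s24}
Each of $F_n$, $G_n$, $N_n$ has codimension at most one in a finite
$\ell_\infty$-sum of spaces of bounded dimension. All hyperplanes of a Banach
space are mutually isomorphic with an absolute constant. So these spaces are
uniformly isomorphic to spaces $\ell_\infty^d$, and
\[
Y=\Bigl(\bigoplus_{n\ge0}F_n\Bigr)_{c_0}\oplus
\Bigl(\bigoplus_{n\ge0}N_n\Bigr)_{c_0}
\]
is isomorphic to $c_0$. Put $\cX=X\oplus Y$, and write its elements as
$\xi=(f,a,\eta)$, where $a=(a_n)$ and $\eta=(\eta_n)$.

\begin{theorem}\label{commuting}
There are finite rank operators $\Phi_n$ on $\cX$, tending strongly to the
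identity, such that
\[
\Phi_n\Phi_m=\Phi_m\Phi_n=\Phi_n\qquad(m>n),
\]
and such that the differences $\Phi_n-\Phi_{n-1}$ factor through spaces
$\ell_\infty^{d_n}$ with uniformly bounded factors.
\end{theorem}

\begin{proof}
In the following definitions, coordinates which are not displayed are zero, and
$b\in F_n$, $\theta\in N_n$:
\begin{align*}
x_n(\xi)&=A_nf+D_n\eta_n\in G_n,\\
\Pi_n\xi&=\bigl(0,\ (a_k)_{k<n},\ (\eta_k-L_{k,n}\eta_n)_{k<n}\bigr),\\
\iota_n(b,\theta)&=\bigl(B_nb,\ (M_{k,n}b)_{k\ge n},\ (L_{k,n}\theta)_{k\le n}\bigr).
\end{align*}
The last vector lies in $\cX$ because $\|M_{k,n}\|\to0$ as $k\to\infty$. Put
\[
y_n=x_n(\xi)-A_nB_na_n,\qquad
\Phi_n\xi=\Pi_n\xi+\iota_n(a_n+U_ny_n,\ H_ny_n).
\]
This operator has finite rank. The first coordinate of $\Phi_n\xi$ is
\begin{equation}\label{first}
V_nf+(I-V_n)B_na_n+B_nU_nD_n\eta_n .
\end{equation}
By Theorem~\ref{system} and Lemmas~\ref{vit} and \ref{data}, the $\Phi_n$ are
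uniformly bounded. Since $A_nf$, $a_n$ and $\eta_n$ tend to zero in norm, so does
$y_n$. Moreover \eqref{first} tends to $f$, and $\Pi_n\xi\to(0,a,\eta)$. Hence
$\Phi_n\xi\to\xi$.

Let $m>n$, and let $(f',a',\eta')=\Phi_n\xi$. By \eqref{nested}, $f'=B_ma_m'$.
Also $a_k'=M_{k,m}a_m'$ and $\eta_k'=0$ for $k\ge m$. For this vector $y_m=0$, and
$\Phi_m$ leaves it fixed. Thus $\Phi_m\Phi_n=\Phi_n$.

Next, $\Pi_m^2=\Pi_m$, $\Pi_m\iota_m=0$ and $x_m\Pi_m=0$. So $\Pi_m\Phi_m=\Pi_m$,
and by \eqref{H}
\[
x_m(\Phi_m\xi)=A_mB_m(a_m+U_my_m)+D_mH_my_m=A_mB_ma_m+y_m=x_m(\xi).
\]
Therefore $\xi''=\xi-\Phi_m\xi$ is annihilated by $\Pi_m$ and $x_m$. In particular
$a_k''=0$ and $\eta_k''=L_{k,m}\eta_m''$ for $k<m$. By \eqref{nested} and
\eqref{L}, $\Pi_n\xi''=0$ and $x_n(\xi'')=\Lambda_{n,m}x_m(\xi'')=0$. Hence
$\Phi_n\xi''=0$, that is, $\Phi_n\Phi_m=\Phi_n$.

By \eqref{first} and Lemma~\ref{vit}, the $X$-component of $\Phi_n-\Phi_{n-1}$
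factors with uniform bounds through
$G_n\oplus F_n\oplus N_n\oplus F_{n-1}\oplus N_{n-1}$. The $Y$-component has finite
rank and bounded norm. It has a factorization of the required kind because every
finite dimensional subspace of $c_0$ lies in one that is $2$-isomorphic to some
$\ell_\infty^d$.
\end{proof}

\section{Concluding remarks}\label{p3}

\subsection{From commuting approximations to a basis}\label{s31}
The next lemma is a case of Lusky's criterion \cite{Lu}. We include a proof of
the form we use.

\begin{lemma}\label{lusky}
If a Banach space $\cX$ admits operators as in Theorem~\ref{commuting}, then
$\cX\oplus c_0$ has a basis.
\end{lemma}

\begin{proof}
Put $\Phi_n=0$ for $n<0$. Write $\Phi_n-\Phi_{n-1}=\tau_n\alpha_n$ with uniformly
bounded $\alpha_n:\cX\to\ell_\infty^{d_n}$ and $\tau_n:\ell_\infty^{d_n}\to\cX$.
Multiplication on either side by $J_n=\Phi_{n+1}-\Phi_{n-2}$ does not change
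$\Phi_n-\Phi_{n-1}$. So we may replace $\alpha_n$ by $\alpha_nJ_n$ and $\tau_n$ by
$J_n\tau_n$. Then $\alpha_n\to0$ strongly, $\alpha_m\tau_n=0$ for $|m-n|\ge4$, and
\[
\Phi_n\tau_k=\tau_k\quad(k\le n-2),\qquad \Phi_n\tau_k=0\quad(k\ge n+3).
\]

Let $Z$ be the space of $w\in(\bigoplus\ell_\infty^{d_n})_{c_0}$ for which
$\Sigma w=\sum\tau_nw_n$ converges, with the complete norm
\[
\sup_n\|w_n\|+\sup_n\Bigl\|\sum_{k\le n}\tau_kw_k\Bigr\| .
\]
The unit vectors, in their natural order, form a basis of $Z$. The map
$\alpha\xi=(\alpha_n\xi)$ is a bounded right inverse of $\Sigma:Z\to\cX$. Hence
$Z\cong\cX\oplus\ker\Sigma$.

For $w\in\ker\Sigma$, applying $\Phi_n$ to $\Sigma w=0$ gives
\[
\sum_{k\le n-2}\tau_kw_k=-\sum_{k=n-1}^{n+2}\Phi_n\tau_kw_k .
\]
So on $\ker\Sigma$ the norm is equivalent to that of $c_0$, and $\ker\Sigma$ is
closed in $c_0$. The block matrix $(\alpha_m\tau_n)$ of $\alpha\Sigma$ is banded,
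hence bounded on $c_0$. Thus $I-\alpha\Sigma$ extends to a projection of $c_0$
onto $\ker\Sigma$. An infinite dimensional complemented subspace of $c_0$ is
isomorphic to $c_0$ (Pe\l czy\'nski; see \cite{AK}). Therefore
$\ker\Sigma\oplus c_0\cong c_0$, and $\cX\oplus c_0\cong Z\oplus c_0$ has a basis.
\end{proof}

\subsection{Bases in $A(K,S)$}\label{s32}
To remove the added summands we use three classical facts.
\begin{itemize}
\item[(i)] (Borsuk; see \cite{AK}.) Continuous functions on a closed subset of a
compact metric space extend to the whole space by a bounded linear operator.
\item[(ii)] (Milutin; see \cite{AK}.) If $L$ is an uncountable compact metric
space, then $C(L)\cong C[0,1]$.
\item[(iii)] (Pe\l czy\'nski \cite{Pe67}.) A uniform algebra on an uncountable
compact metric space has a complemented subspace isomorphic to the space of
continuous functions on the Cantor set.
\end{itemize}

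\begin{theorem}\label{main}
For every compact set $K\subset\C$ and every $S\subset K$, the space $A(K,S)$ has
a Schauder basis. In particular, $R(K)$ and $A(K)$ have Schauder bases.
\end{theorem}

\begin{proof}
Write $A=A(K,S)$. If $K$ is countable, it has zero area, and $A\supset R(K)=C(K)$
by the Hartogs--Rosenthal theorem. This space has a basis \cite{Se}, which is
finite when $K$ is finite.

Let $K$ be uncountable. By Theorem~\ref{commuting} and Lemma~\ref{lusky},
$X\oplus c_0$ has a basis. Regard $K$ as a subset of the torus
$\mathbb T=\C/\Gamma$. By (i),
\[
X\oplus\C\cong\{f\in C(\mathbb T):\ f|_K\in A\}\cong
A\oplus C_0(\mathbb T\setminus K).
\]
By (ii), applied to a one point compactification,
$C_0(\mathbb T\setminus K)\oplus c_0\cong C[0,1]$. By (ii) and (iii),
$A\oplus C[0,1]\cong A$. Therefore
\[
X\oplus c_0\cong X\oplus\C\oplus c_0\cong A\oplus C[0,1]\cong A .\qedhere
\]
\end{proof}

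\subsection{Rational bases and products}\label{s33}
A sufficiently small perturbation of a basis is again a basis \cite{AK}. So for
every $K$, \emph{the space $R(K)$ has a basis consisting of rational functions
with poles off $K$}. Each function which can be approximated by rational
functions on $K$ then has a unique uniformly convergent expansion in this one
system.

The injective tensor product of spaces with bases has a basis \cite{GG}. For
compact plane sets $K_1,\dots,K_d$, the iterated Cauchy formula shows that
$R(K_1\times\dots\times K_d)$ is the injective tensor product of the spaces
$R(K_i)$. Hence \emph{$R(K_1\times\dots\times K_d)$ has a basis} as well.

\end{document}
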